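\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\one}{\mathbf{1}}

\title{Wasserstein Barycenters in Almost Linear Time via Preconditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wasserstein barycenter of probability measures $\mu_1,\ldots,\mu_k$ with weights $\lambda_1,\ldots,\lambda_k$ is a probability measure $\nu$ that minimizes $\sum_i \lambda_i W_p(\mu_i,\nu)^p$. Barycenters, most often with $p=2$, are a standard way to average images, shapes and point clouds. In fixed dimension they can be computed in polynomial time, with an exponent that grows with the dimension. The error of the usual iterative methods scales with the diameter of the input instead of the optimal value. To our knowledge, relative error in close to linear time has been achieved only for $p=1$.

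For every fixed $p\ge1$ and every fixed dimension, we compute a $(1+\eps)$-approximate barycenter in time $n^{1+o(1)}$ times a polynomial in $\eps^{-1}$ and the bit length of the coordinates and masses. Here $n$ bounds the number of atoms of a \emph{single} input measure. The algorithm reads only a small random sample of the measures, so its running time does not depend on $k$. We prove similar results for sparse graphs and for arbitrary metrics. Our approach follows the use of crude geometric approximations as preconditioners by Khesin, Nikolov and Paramonov. A constant-factor barycenter and a rough cover of the space give coordinates in which logarithmically many multiplicative weights steps suffice, and each step is one minimum cost flow in a sparse graph.
\end{abstract}

\section{Introduction}

The input to the \emph{Wasserstein barycenter problem} is a list of probability measures $\mu_1,\ldots,\mu_k$ on $\R^d$, each with at most $n$ atoms, and nonnegative weights $\lambda_1,\ldots,\lambda_k$ that sum to $1$. Fix an exponent $p\ge1$. The Wasserstein distance $W_p(\mu,\nu)$ is the least value of $(\E\|x-y\|_2^p)^{1/p}$ over all couplings of $x\sim\mu$ and $y\sim\nu$. We look for a probability measure $\nu$ that minimizes
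\[
\cost(\nu)=\sum_{i=1}^k\lambda_i W_p(\mu_i,\nu)^p,
\]
and we write $\OPT$ for the infimum. One can picture $k$ arrangements of the same quantity of sand, and ask for the arrangement into which they are cheapest to reshape on average. The atoms of $\nu$ may be placed anywhere. If they are confined to a finite set $Y$, we obtain the \emph{fixed-support} problem. Its value $\OPT_Y$ is that of the following linear program in the variables $f$ and $\nu$:
\begin{align*}
\text{Minimize } &\sum_{i}\lambda_i\sum_{x,y} f^i_{xy}\|x-y\|_2^p\\
\text{subject to }&\sum_{y\in Y} f^i_{xy}=\mu_i(x) &&\forall i,\ \forall x\in\supp\,\mu_i,\\
&\sum_{x} f^i_{xy}=\nu(y) &&\forall i,\ \forall y\in Y,\\
&f\ge0.
\end{align*}

The problem was introduced, for $p=2$, by Agueh and Carlier~\cite{AC11}. It is used for texture mixing~\cite{RPDB11}, for shape interpolation~\cite{SGP15}, and for combining posterior distributions in statistics~\cite{SLD18}. The book~\cite{PC19} describes many other applications.

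With two measures the problem reduces to a single transportation problem. In fixed dimension, that problem can be approximated by a minimum cost flow in a sparse graph~\cite{AFPVX17}, and so in almost linear time~\cite{CKL22,BCK23}. (For general metrics, see the recent constant-factor algorithm of~\cite{ACRY26}.) With three or more measures the program above is no longer a flow problem~\cite{LHCCJ20}, and the known algorithms are much slower. Altschuler and Boix-Adser\`a solved the quadratic problem in polynomial time for fixed $d$, using a separation oracle that takes time $(nk)^{O(d)}$~\cite{AB21}. They also proved that it is NP-hard when $d$ is part of the input~\cite{AB22}. Factor $2$ can be reached in any dimension~\cite{Bor22,Lin23}. Factor $1+\eps$ can be reached in fixed dimension by discretizing space and calling a general linear programming solver, which takes superlinear polynomial time.

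A second line of work applies first-order methods to the fixed-support problem~\cite{CD14,KTD19,LHCCJ20,DT21}. For measures on a common set of $N$ points with diameter $D$, Dvinskikh and Tiapkin~\cite{DT21} obtain additive error $\eps D^p$ in time $\widetilde O(kN^2/\eps)$. Stochastic versions read only a sample of the measures~\cite{Dvi22}. Such guarantees are weak when the inputs resemble each other, since $\OPT$ may then be smaller than $D^p$ by a polynomial factor or more.

The result closest to ours is due to Agarwal, Raghvendra, Shirzadian and Yao~\cite{ARSY25}. For $p=1$ and fixed $d$, they give a $(1+\eps)$-approximation in time nearly linear in the support size. The case $p=1$ is special, because $W_1(\mu,\nu)$ is a norm of $\mu-\nu$. For $p>1$ the distance is not a function of $\mu-\nu$ at all. To our knowledge, it has been open whether quadratic barycenters can be approximated to within $1+\eps$ in almost linear time, even for three measures in the plane.

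\subsection{Our Results and Methods}

We assume that all masses of the input measures are integer multiples of $1/U$, so that we may take $n\le U$. The parameter $\Delta$ bounds coordinates or lengths. We take $\Delta,U\ge2$ and $0<\eps<1$, and we put $L=\log_2(\Delta U/\eps)$. Our algorithms access the input through \emph{draws}: a draw returns $\mu_i$ with probability $\lambda_i$. For an explicit list, draws are easy to implement after $O(k)$ preprocessing.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $p\ge1$, and let the atoms of the input measures lie in $\{0,\ldots,\Delta\}^d$. There is a randomized algorithm that makes $O(\eps^{-4p}\log(nL/\eps))$ draws, runs in time
\[
\eps^{-4p}\,(n\eps^{-d})^{1+o(1)}\,L^{O(1)},
\]
and outputs a probability measure $\nu$ with $O(n\eps^{-d}L)$ atoms. With probability at least $3/4$, $\cost(\nu)\le(1+\eps)\OPT$.
\end{theorem}

For fixed $\eps$ and polynomially bounded $\Delta$ and $U$, this is within a factor $n^{o(1)}$ of the time needed to read one input measure. The factor $n^{o(1)}$, beyond logarithms, comes only from the minimum cost flow solver. The method also applies outside Euclidean space.

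\begin{theorem}\label{thm:metric}
Fix $p\ge1$. In each of the following settings, a randomized algorithm outputs a probability measure $\nu$ on a given set $Y$ such that $\cost(\nu)\le(1+\eps)\OPT_Y$ with probability at least $3/4$.
\begin{enumerate}
\item[(a)] The metric is the shortest path metric of a connected undirected graph with $m$ edges and lengths in $\{1,\ldots,\Delta\}$. For any fixed $\eps,\gamma>0$ the running time is $O(m^{1+\gamma})\cdot L^{O(1)}$.
\item[(b)] The metric is arbitrary, nonzero distances lie in $[1,\Delta]$, and each distance can be evaluated in unit time. With $N=|Y|$, the running time is $\eps^{-4p}(nN)^{1+o(1)}L^{O(1)}$.
\end{enumerate}
\end{theorem}

Part (b), combined with the centroid sampling argument of Inaba, Katoh and Imai~\cite{IKI94}, gives an approximation scheme in high dimension, again with no dependence on $k$.

\begin{corollary}\label{cor:highdim}
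Let $p=2$, let the atoms lie in $\{0,\ldots,\Delta\}^d$ with $d$ part of the input, and fix an integer $t\ge1$. A measure of expected cost at most $(1+1/t+\eps)\OPT$ can be computed in time $d\,n^{t+1+o(1)}(\eps^{-1}L\log(2d))^{O(1)}$.
\end{corollary}

Our starting point is the algorithm of Khesin, Nikolov and Paramonov~\cite{KNP19} for the $W_1$ transportation problem. They pass to a sparse multiscale graph and turn a crude approximation of the transportation cost into a preconditioner in the sense of Sherman~\cite{She17}. They then run multiplicative weights and round the result. The quality of the crude approximation affects the number of iterations, but not the final accuracy. We keep this plan. However, their preconditioner approximates a norm, and for $p>1$ we have no norm to approximate.

We therefore precondition around a crude \emph{solution}. A random input measure $\sigma$ is a constant-factor barycenter in expectation. We describe an unknown measure by a vector $\rho$ that records how the mass of $\sigma$ is moved through the clusters of a rough multiscale cover. Each coordinate is weighted by the $p$-th power of the scale of its cluster. In the resulting weighted $\ell_1$ norm, some nearly optimal measure lies in a ball whose radius is not much larger than $\OPT$. Moreover, the norm of $\rho-\rho'$ bounds $W_p^p$ between the two measures described, up to a constant. This holds because both vectors move the same measure $\sigma$, so that each disagreement can be repaired where it occurs.

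The objective is still not Lipschitz in these coordinates with a useful constant. We replace it by a penalized objective, in which every input measure may use its own copy of $\rho$ and pays for the deviation. The penalty bounds the subgradients. It changes the optimal value by a factor of only $1+O(\eps)$, by the relaxed triangle inequality for $p$-th powers. A subgradient for one input measure comes from one minimum cost flow. Since the bound on the subgradients holds for every input measure, however far from the others, one random measure per iteration is enough.

Several ingredients are borrowed. Describing measures by transport from a reference measure is the idea of linearized optimal transport~\cite{WSB13}, and a reference measure is used to approximate barycenters in~\cite{Lin23}. Exponential grids come from coresets for clustering~\cite{HM04}. Sparse networks for geometric costs are standard~\cite{AFPVX17}. Our iteration is stochastic mirror descent~\cite{NJLS09}, which was applied to barycenters, with additive error, in~\cite{Dvi22}. The new part is the combination of preconditioner and penalty that makes the error relative.

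\section{Notation and Basic Notions}

Implicit constants may depend on $p$, and in Theorem~\ref{thm:main} on $d$. We count operations on real numbers, including floors, powers and logarithms, at unit cost. The flow solver is only called on integer data. We fix a number $\delta>0$ such that $1/\delta$ is an integer and $(1+\delta)^{p+1}\le2$. It will be a small constant multiple of $\eps$.

We write $\one_x$ for the unit mass at $x$, and $W$ for $W_p$. We also apply $W$ to two nonnegative measures of equal total mass; then $W^p$ is the least cost of moving one to the other when a unit of mass pays $\dist(x,y)^p$. The triangle inequality holds for $W$, and adding the same nonnegative measure to both arguments does not increase $W$. By Minkowski's inequality,
\begin{equation}\label{eq:lip}
\cost(\nu')^{1/p}\le\cost(\nu)^{1/p}+W(\nu,\nu').
\end{equation}
Convexity of $a\mapsto a^p$ gives, for $a,b\ge0$,
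\begin{equation}\label{eq:relaxed}
(a+b)^p\le(1+\delta)^{p-1}\bigl(a^p+\delta^{1-p}b^p\bigr).
\end{equation}
Suppose that $\mu\ne\mu'$ are probability measures with masses in $\frac1U\Z$, and that distinct points are at distance at least $1$. Every coupling then moves at least $1/U$ mass, so
\begin{equation}\label{eq:sep}
W(\mu,\mu')^p\ge1/U.
\end{equation}

Our flow problems have directed arcs with nonnegative costs and no capacities. Each node has a \emph{demand}, which is its required inflow minus outflow. A \emph{potential} is a function $\phi$ on the nodes such that $\phi(v)-\phi(u)$ is at most the cost of each arc $(u,v)$. By linear programming duality, the least cost of a flow meeting a feasible demand vector $b$ is the maximum of $\langle b,\phi\rangle$ over all potentials. We use the following deterministic version of the algorithm of Chen et al.~\cite{CKL22}.

\begin{theorem}[\cite{BCK23}]\label{thm:flow}
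A minimum cost flow in a directed graph with $m$ arcs, whose demands, capacities and costs are integers of absolute value at most $B$, can be computed deterministically in time $m^{1+o(1)}(\log B)^{O(1)}$.
\end{theorem}

An optimal potential for an uncapacitated problem can be found within the same bound. We recall the standard argument in Appendix~\ref{app:potential}.

\section{Reduction to a Problem on Sparse Graphs}

We first restrict the support of the barycenter to a small set. We then construct two sparse descriptions of the metric, one accurate and one crude. These are the only places where Theorem~\ref{thm:main} uses Euclidean geometry.

\subsection{Restricting the Support}

Let $u=U^{-1/p}$, and let $h\le1$ be the largest power of two with $\sqrt d\,h\le\delta^2u$. A \emph{scale} is one of the numbers $h,2h,4h,\ldots$. For $t\ge0$, let $s(t)$ be the largest scale $s$ with $\sqrt d\,s\le\delta t$, or $h$ if there is none. In both cases $t\le2\sqrt d\,s(t)/\delta$. With $\kappa=3\sqrt d/\delta$ we thus have
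\begin{equation}\label{eq:scale}
t+\sqrt d\,s(t)\le\kappa\,s(t).
\end{equation}

Draw an input measure $\mu$. For each atom $z$ of $\mu$ and each scale $s\le\Delta$, put into $Y$ all points of the lattice $s\Z^d$ within distance $\kappa s$ of $z$. Then $\supp\,\mu\subseteq Y\subseteq h\Z^d$ and $|Y|=O(n\delta^{-d}L)$.

\begin{lemma}\label{lm:support}
Over the draw of $\mu$, we have $\E[\OPT_Y]\le(1+4\delta)^p\,\OPT$.
\end{lemma}
\begin{proof}
Projecting onto $[0,\Delta]^d$ does not increase the distance to any input atom. So it suffices to compare with an arbitrary probability measure $\nu^*$ on this cube. Let $R=W(\mu,\nu^*)$.

Suppose first that $R\ge\delta u$. Take an optimal coupling $(z,y)$ of $\mu$ and $\nu^*$, let $t=\|y-z\|_2$, and round $y$ to a nearest point $y'$ of $s(t)\Z^d$. We have $s(t)\le\Delta$, so $y'\in Y$ by~\eqref{eq:scale}. Also $\|y-y'\|_2\le\sqrt d\,s(t)\le\delta t+\delta^2u$. The law $\nu'$ of $y'$ therefore satisfies $W(\nu^*,\nu')\le\delta R+\delta^2u\le2\delta R$. By~\eqref{eq:lip}, $\OPT_Y^{1/p}\le\cost(\nu^*)^{1/p}+2\delta R$.

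Suppose next that $R<\delta u$. By~\eqref{eq:sep}, every input measure $\mu_i\ne\mu$ has $W(\mu_i,\mu)\ge u$. Hence $W(\mu_i,\nu^*)\ge(1-\delta)W(\mu_i,\mu)$ for all $i$. Since $\mu$ is supported on $Y$, we get $\OPT_Y^{1/p}\le(1-\delta)^{-1}\cost(\nu^*)^{1/p}$.

In both cases $\OPT_Y^{1/p}\le(1+2\delta)\cost(\nu^*)^{1/p}+2\delta R$. Finally $\E[R^p]=\cost(\nu^*)$, and the lemma follows from Minkowski's inequality.
\end{proof}

\subsection{Networks and Covers}

The next two definitions make sense in any metric space whose nonzero distances are at least $1$.

\begin{definition}
A \emph{network} from a finite set $P$ to $Y$ is an acyclic directed graph with a source node for each point of $P$ and a separate sink node for each point of $Y$. Arc costs are nonnegative integer multiples of $\delta$. For all $x\in P$ and $y\in Y$, the cheapest path from $x$ to $y$ must have cost between $\dist(x,y)^p$ and $(1+\delta)^{p+1}\dist(x,y)^p$.
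\end{definition}

It is enough to achieve the factor $(1+\delta)^p$ with real costs in $\{0\}\cup[1,\infty)$, since we can then round each cost up to a multiple of $\delta$. Given a network from $\supp\,\mu$ to $Y$ and a probability measure $\nu$ on $Y$, let $H_\mu(\nu)$ be the least cost of a flow that ships $\mu$ from the sources to $\nu$ at the sinks. Decomposing flows into paths shows that
\begin{equation}\label{eq:network}
W(\mu,\nu)^p\le H_\mu(\nu)\le(1+\delta)^{p+1}W(\mu,\nu)^p.
\end{equation}

\begin{definition}
Let $Z\subseteq Y$ and $\alpha\ge1$. An \emph{$\alpha$-cover} of $(Z,Y)$ is a family of \emph{clusters} $C=(A_C,B_C,w_C)$, where $A_C\subseteq Z$, $B_C\subseteq Y$ and $w_C$ is a positive integer, with the following properties.
\begin{enumerate}
\item If $z\in A_C$ and $y\in B_C$, then $\dist(z,y)^p\le w_C$.
\item If $z\in Z$ and $y\in Y$ are distinct, then some cluster has $z\in A_C$, $y\in B_C$ and $w_C\le\alpha\,\dist(z,y)^p$.
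\end{enumerate}
The size of the cover is $\sum_C(|A_C|+|B_C|)$.
\end{definition}

The stretch $\alpha$ will affect the running time but not the approximation factor. We say that an instance with support set $Y$ is \emph{$(S,\alpha)$-sparse} if $|Y|\le S$ and we can construct each of the following, deterministically, in time and size at most $S$:
\begin{itemize}
\item a network from the support of any given input measure to $Y$;
\item an $\alpha$-cover of $(Z,Y)$, for any given $Z\subseteq Y$ with $|Z|\le n$.
\end{itemize}

\begin{lemma}\label{lm:euclid}
After multiplying all coordinates by $1/h$, the Euclidean instance with the set $Y$ constructed above is $(O(n\delta^{-d}L^3),O(1))$-sparse. Its nonzero distances lie between $1$ and $2^{O(L)}$.
\end{lemma}
\begin{proof}
After rescaling, all points have integer coordinates of magnitude $2^{O(L)}$, and the scales are $1,2,4,\ldots$. We use the $O(L)$ scales up to twice the diameter. A \emph{cell} of scale $s$ is a half-open cube of the grid $s\Z^d$ that contains a point of $Y$. There are $O(|Y|L)$ cells.

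The network has a node for each cell. A cell of scale $1$ contains exactly one integer point and serves as its sink. Each larger cell has arcs of cost zero to the cells of half its scale inside it. For a source $x$ and a cell $Q$ of scale $s$, let $D(x,Q)$ be the largest distance from $x$ to an integer point of $Q$. If $D(x,Q)\le\kappa s$, we add an arc from $x$ to $Q$ of cost $D(x,Q)^p$. This gives $O(\delta^{-d})$ arcs per source and scale.

Every path from $x$ to $y$ begins with an arc into a cell containing $y$, so it costs at least $t^p$, where $t=\|x-y\|_2$. Conversely, let $Q$ be the cell of scale $s(t)$ containing $y$. The arc $(x,Q)$ exists by~\eqref{eq:scale}. If $s(t)=1$ then $D(x,Q)=t$, and otherwise $D(x,Q)\le t+\sqrt d\,s(t)\le(1+\delta)t$.

The cover has a cluster for each cell $Q$. If $Q$ has scale $s$, then $B_C=Y\cap Q$, the set $A_C$ consists of the points of $Z$ within distance $s$ of $Q$, and $w_C=\lceil((1+\sqrt d)s)^p\rceil$. A pair with $s/2<\|z-y\|_2\le s$ is served by the cell of scale $s$ containing $y$, so $\alpha=O(1)$. Each point lies in $O(1)$ clusters per scale.

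Both objects have size $O(n\delta^{-d}L^2)$. Looking up cells in a search tree costs another factor $O(L)$.
\end{proof}

The corresponding constructions for Theorem~\ref{thm:metric} are given in Appendix~\ref{app:other}.

\section{Solving the Sparse Problem}\label{sect:solve}

In this section and the next, we fix an $(S,\alpha)$-sparse instance in a metric space whose nonzero distances lie in $[1,\Delta]$. We discard arcs of cost above $2\Delta^p$ and clusters of weight above $\alpha\Delta^p$, since the definitions never need them. Let $\nu^*$ be a probability measure on $Y$ of cost $\OPT_Y$.

\subsection{Locating the Optimum}

Make a fresh draw $\mu^{(0)}$, and move each of its atoms to the sink that is cheapest to reach in its network. One pass over the acyclic network finds these sinks. Call the resulting measure $\sigma$, and let $Z\subseteq Y$ be its support. It has at most $n$ atoms, and its masses lie in $\frac1U\Z$.

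Next, make $J=\lceil\delta^{-p}\rceil$ further draws $\mu^{(1)},\ldots,\mu^{(J)}$. Using $J$ flow computations, find
\[
r=\max_{1\le j\le J}H_{\mu^{(j)}}(\sigma)^{1/p}.
\]
By~\eqref{eq:sep} and~\eqref{eq:network}, either $r=0$ or $r^p\ge1/U$. The sample may miss rare, distant measures, so $\nu^*$ need not be within distance $O(r)$ of $\sigma$. The next lemma shows that a nearly optimal measure is.

\begin{lemma}\label{lm:radius}
Let $\nu^\circ=\nu^*$ if $W(\sigma,\nu^*)\le2r$, and let $\nu^\circ=\sigma$ otherwise. Then $W(\sigma,\nu^\circ)\le2r$, and
\[
\E[\cost(\nu^\circ)]\le(1+3\delta)^p\,\OPT_Y,\qquad \E[r^p]=O(\delta^{-p})\,\OPT_Y.
\]
\end{lemma}
\begin{proof}
The first assertion is immediate. Let $R=W(\sigma,\nu^*)$. Each atom of $\mu^{(0)}$ moved at most twice its distance from $Y$, so $W(\mu^{(0)},\sigma)\le2W(\mu^{(0)},\nu^*)$. Thus $R\le3W(\mu^{(0)},\nu^*)$ and $\E[R^p]\le3^p\OPT_Y$.

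Let $\mu$ be an independent draw, and let $I$ be the indicator of the event $W(\mu,\sigma)>r$. We claim that
\begin{equation}\label{eq:pointwise}
W(\mu,\nu^\circ)\le W(\mu,\nu^*)+IR.
\end{equation}
This is trivial if $R\le2r$, so let $R>2r$ and $\nu^\circ=\sigma$. If $I=1$, it is the triangle inequality. If $I=0$, then $W(\mu,\nu^*)\ge R-r>r\ge W(\mu,\sigma)$.

The event $I=1$ implies that $\mu$ is strictly farther from $\sigma$ than all of $\mu^{(1)},\ldots,\mu^{(J)}$. Conditional on $\sigma$, this has probability at most $1/(J+1)\le\delta^p$, by symmetry. Since $R$ depends only on $\sigma$, we get $\E[IR^p]\le(3\delta)^p\OPT_Y$. Minkowski's inequality, applied to~\eqref{eq:pointwise}, gives the bound on $\E[\cost(\nu^\circ)]$.

Finally, $W(\mu,\sigma)\le W(\mu,\nu^*)+R$ implies $\E[W(\mu,\sigma)^p]\le4^p\OPT_Y$. By~\eqref{eq:network}, $r^p\le2\sum_jW(\mu^{(j)},\sigma)^p$, and the last bound follows.
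\end{proof}

If $r=0$, then $\nu^\circ=\sigma$, and we output $\sigma$. From now on we assume that $r>0$.

\subsection{Preconditioner Construction}

Construct an $\alpha$-cover of $(Z,Y)$. Our coordinates are indexed by the set $E$ of all pairs $(z,C)$ with $z\in A_C$ and all pairs $(C,y)$ with $y\in B_C$, so that $|E|\le S$. A coordinate $e$ of cluster $C$ has weight $w_e=w_C$. For $\rho\in\R^E$, put
\[
\|\rho\|_w=\sum_{e\in E}w_e|\rho_e|.
\]
We read $\rho_{zC}$ as the mass of $\sigma$ that enters $C$ from $z$, and $\rho_{Cy}$ as the mass that leaves $C$ for $y$. We call $\rho$ \emph{feasible} if $\rho\ge0$ and
\[
\sum_z\rho_{zC}=\sum_y\rho_{Cy}\quad\text{for all }C,\qquad\qquad
\sum_C\rho_{zC}\le\sigma(z)\quad\text{for all }z\in Z.
\]
The common value in the first condition is the \emph{throughput} of $C$. A feasible vector describes the probability measure
\[
\nu_\rho=\sigma-\sum_{(z,C)}\rho_{zC}\one_z+\sum_{(C,y)}\rho_{Cy}\one_y
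\]
on $Y$. The following lemma takes the place of a bound on the condition number.

\begin{lemma}\label{lm:precond}
\begin{enumerate}
\item[(a)] Every probability measure $\nu$ on $Y$ equals $\nu_\rho$ for some feasible $\rho$ with $\|\rho\|_w\le2\alpha W(\sigma,\nu)^p$.
\item[(b)] If $\rho$ and $\rho'$ are feasible, then $W(\nu_\rho,\nu_{\rho'})^p\le2^p\|\rho-\rho'\|_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take an optimal coupling of $\sigma$ and $\nu$. Route the mass that it moves from $z$ to $y\ne z$ through a cluster with $z\in A_C$, $y\in B_C$ and $w_C\le\alpha\,\dist(z,y)^p$. This mass is counted in two coordinates.

For (b), let $t_C$ and $t'_C$ be the throughputs of $C$ under $\rho$ and $\rho'$. Let $a_C$ be the sum of $|\rho_e-\rho'_e|$ over the coordinates of $C$, so that $\sum_Cw_Ca_C=\|\rho-\rho'\|_w$. Consider the coordinatewise minimum of $\rho$ and $\rho'$. Its entering mass and its leaving mass at $C$ are both at least $\max(t_C,t'_C)-a_C$. In each cluster, scale down the larger of the two sides until they agree. This gives a feasible vector $\rho^0$ with $\rho^0\le\rho$ and $\rho^0\le\rho'$, whose throughput at $C$ is at least $\max(t_C,t'_C)-a_C$. Define the nonnegative measures
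\[
\sigma_0=\sigma-\sum_{(z,C)}\rho^0_{zC}\one_z,\qquad\tau=\sum_{(C,y)}\rho^0_{Cy}\one_y.
\]

The vector $\rho-\rho^0$ is nonnegative, is balanced at every cluster, and takes at most $\sigma_0(z)$ mass from each $z$. It transforms $\sigma_0$ into $\nu_\rho-\tau$ by moving at most $a_C$ mass through each cluster $C$. Pair the entering and leaving mass of $C$ arbitrarily; each unit then pays at most $w_C$. Hence
\[
W(\sigma_0,\nu_\rho-\tau)^p\le\sum_Cw_Ca_C=\|\rho-\rho'\|_w.
\]
The same bound holds for $\nu_{\rho'}-\tau$. By the triangle inequality, $W(\nu_\rho-\tau,\nu_{\rho'}-\tau)\le2\|\rho-\rho'\|_w^{1/p}$. Adding $\tau$ to both measures finishes the proof.
\end{proof}

By part (a) and Lemma~\ref{lm:radius}, there is a feasible vector $\rho^\circ$ with
\begin{equation}\label{eq:ball}
\nu_{\rho^\circ}=\nu^\circ,\qquad\|\rho^\circ\|_w\le M:=2\alpha(2r)^p.
\end{equation}
The algorithm knows $M$, although it does not know $\rho^\circ$.

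\subsection{The Penalized Objective}

Let $\Lambda=\lceil2^{p+1}\delta^{1-p}\rceil$. For an input measure $\mu$ and any $\rho\in\R^E$, feasible or not, define
\begin{equation}\label{eq:phi}
\Phi_\mu(\rho)=\min_{\rho'\text{ feasible}}\Bigl\{H_\mu(\nu_{\rho'})+\Lambda\|\rho-\rho'\|_w\Bigr\},
\qquad
\Phi(\rho)=\sum_{i=1}^k\lambda_i\Phi_{\mu_i}(\rho).
\end{equation}
Choosing $\rho'=\rho^\circ$ and using~\eqref{eq:network}, we see that
\begin{equation}\label{eq:complete}
\Phi(\rho^\circ)\le(1+\delta)^{p+1}\cost(\nu^\circ).
\end{equation}
A converse is proved in Section~\ref{sect:round}. We first show that $\Phi$ can be minimized quickly.

\begin{lemma}\label{lm:subgrad}
The function $\Phi_\mu$ is convex, and $\Phi_\mu(\rho)$ is the value of a minimum cost flow problem with $O(S)$ arcs. From an optimal potential we obtain, in linear time, a vector $g\in\R^E$ such that $|g_e|\le\Lambda w_e$ for all $e$, and
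\[
\Phi_\mu(\tilde\rho)\ge\Phi_\mu(\rho)+\langle g,\tilde\rho-\rho\rangle\qquad\text{for all }\tilde\rho\in\R^E.
\]
\end{lemma}
\begin{proof}
The graph ships $\mu$ to $Y$, and then returns the mass to $\sigma$ by running through the cover backwards. Start with the network from $\supp\,\mu$ to $Y$. Add a node for each cluster, and a terminal $\bar z$ for each $z\in Z$. Add the following arcs, all of cost zero:
\begin{itemize}
\item an arc from the sink $z$ to $\bar z$, for each $z\in Z$;
\item an arc from the sink $y$ to $C$, for each coordinate $e=(C,y)$;
\item an arc from $C$ to $\bar z$, for each coordinate $e=(z,C)$.
\end{itemize}
Write $\tail(e)$ and $\head(e)$ for the ends of the arc of coordinate $e$. Source $x$ has demand $-\mu(x)$, terminal $\bar z$ has demand $\sigma(z)$, and all other demands are zero.

Given a flow, let $\rho'_e$ be the amount on the arc of $e$. The constraints at the clusters and terminals say that $\rho'$ is feasible, and that the arc $(z,\bar z)$ carries $\sigma(z)-\sum_C\rho'_{zC}$. The constraints at the sinks then say that the network delivers $\nu_{\rho'}$. Conversely, any feasible $\rho'$, together with a flow in the network from $\mu$ to $\nu_{\rho'}$, defines a flow in the whole graph.

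We now add the penalty. Replace the arc of $e$ by a new node $v_e$, an arc of cost zero from $\tail(e)$ to $v_e$, and two opposite arcs of cost $\Lambda w_e$ between $v_e$ and $\head(e)$. Give $v_e$ demand $\rho_e$, and lower the demand of $\head(e)$ by $\rho_e$. If $\rho'_e$ units go from $\tail(e)$ to $v_e$, then the net flow from $v_e$ to $\head(e)$ must be $\rho'_e-\rho_e$. So the constraints on $\rho'$ are the same as before, and the cheapest use of the two opposite arcs costs $\Lambda w_e|\rho'_e-\rho_e|$. The optimal value is therefore $\Phi_\mu(\rho)$.

Only the demands depend on $\rho$. For a potential $\phi$, the dual objective is an affine function of $\rho$, with coefficients
\[
g_e=\phi(v_e)-\phi(\head(e)).
\]
The two opposite arcs force $|g_e|\le\Lambda w_e$. By duality, $\Phi_\mu$ is the maximum of these affine functions, and so is convex. The affine function of a potential that is optimal at $\rho$ gives the stated inequality.
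\end{proof}

\subsection{Multiplicative Weights}

After the substitution $q_e=w_e\rho_e/M$, the nonnegative part of the ball $\|\rho\|_w\le M$ becomes a simplex, with one extra coordinate $0$ for the slack. Algorithm~\ref{alg:mw} runs multiplicative weights on this simplex. It ignores feasibility, which the penalty takes care of. Its parameters are
\[
\theta=\frac{\delta^{2p}}{\alpha},\qquad
T=\bigl\lceil\theta^{-2}\ln(S+2)\bigr\rceil,\qquad
K=1+\Bigl\lfloor\frac{\sum_ew_e}{\theta M}\Bigr\rfloor.
\]

\begin{algorithm}[htp]
\caption{Minimizing the penalized objective}\label{alg:mw}
\begin{algorithmic}[1]
\State $\omega_e\gets1$ for all $e\in E\cup\{0\}$
\For{$t=1,\ldots,T$}
  \State $q^t\gets\omega/\|\omega\|_1$
  \State $\rho^t_e\gets Mq^t_e/w_e$, rounded down to a multiple of $1/(UK)$, for all $e\in E$
  \State draw a fresh input measure $\mu^t$
  \State compute the vector $g^t$ of Lemma~\ref{lm:subgrad} for $\mu^t$ and $\rho^t$
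  \State $\omega_e\gets\omega_e\bigl(1-\theta g^t_e/(\Lambda w_e)\bigr)$ for all $e\in E$
\EndFor
\State \Return $\bar\rho=\frac1T\sum_{t}\rho^t$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:mw}
Conditional on $\sigma$ and $r$, the output satisfies $\E[\Phi(\bar\rho)]\le\Phi(\rho^\circ)+3\Lambda\theta M$.
\end{lemma}
\begin{proof}
Define losses $\ell^t_e=g^t_e/(\Lambda w_e)$ and $\ell^t_0=0$. They lie in $[-1,1]$, and $\theta\le1/2$. The regret bound for multiplicative weights~\cite[Theorem 2.1]{AHK12} holds for every such sequence of losses. It says that, for every probability vector $q$ on $E\cup\{0\}$,
\[
\sum_{t=1}^T\langle\ell^t,q^t-q\rangle\le\theta T+\frac{\ln(|E|+1)}{\theta}\le2\theta T.
\]
By~\eqref{eq:ball}, we may take $q_e=w_e\rho^\circ_e/M$ for $e\in E$, with the remaining mass on $0$. The rounding in line 4 changes the vector by at most $\sum_ew_e/K\le\theta M$ in the norm $\|\cdot\|_w$. Hence it changes the inner product with $g^t$ by at most $\Lambda\theta M$. Lemma~\ref{lm:subgrad} now gives
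\[
\sum_{t=1}^T\bigl(\Phi_{\mu^t}(\rho^t)-\Phi_{\mu^t}(\rho^\circ)\bigr)
\le\sum_{t=1}^T\langle g^t,\rho^t-\rho^\circ\rangle
\le\Lambda M\cdot2\theta T+\Lambda\theta MT.
\]
The vector $\rho^t$ is chosen before $\mu^t$ is drawn, and $\rho^\circ$ is fixed by the conditioning. So the $t$-th term on the left has expectation $\E[\Phi(\rho^t)]-\Phi(\rho^\circ)$. Divide by $T$ and use the convexity of $\Phi$.
\end{proof}

\section{Generating a Barycenter}\label{sect:round}

The vector $\bar\rho$ need not be feasible, and in~\eqref{eq:phi} each input measure corrects it in its own way. We show that a single correction serves all of them, including those that were never drawn.

Let $\hat\rho$ be a feasible vector that minimizes $\|\bar\rho-\hat\rho\|_w$. It can be found with one more minimum cost flow. In the graph of Lemma~\ref{lm:subgrad} for $\rho=\bar\rho$, replace the network by a single source of demand $-1$, joined to every sink at cost zero. This removes the term $H_\mu$ from~\eqref{eq:phi}. Our algorithm outputs the measure $\nu_{\hat\rho}$.

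\begin{lemma}\label{lm:round}
For every input measure $\mu$, we have $W(\mu,\nu_{\hat\rho})^p\le(1+\delta)^{p-1}\Phi_\mu(\bar\rho)$. Consequently, $\cost(\nu_{\hat\rho})\le(1+\delta)^{p-1}\Phi(\bar\rho)$.
\end{lemma}
\begin{proof}
Let $\rho'$ attain the minimum that defines $\Phi_\mu(\bar\rho)$. Since $\rho'$ is feasible, the choice of $\hat\rho$ gives $\|\hat\rho-\rho'\|_w\le2\|\bar\rho-\rho'\|_w$. By Lemma~\ref{lm:precond}(b),
\[
W(\nu_{\rho'},\nu_{\hat\rho})^p\le2^{p+1}\|\bar\rho-\rho'\|_w.
\]
The triangle inequality, \eqref{eq:relaxed} and~\eqref{eq:network} now yield
\begin{align*}
W(\mu,\nu_{\hat\rho})^p
&\le(1+\delta)^{p-1}\bigl(W(\mu,\nu_{\rho'})^p+\delta^{1-p}\,W(\nu_{\rho'},\nu_{\hat\rho})^p\bigr)\\
&\le(1+\delta)^{p-1}\bigl(H_\mu(\nu_{\rho'})+\Lambda\|\bar\rho-\rho'\|_w\bigr)
=(1+\delta)^{p-1}\Phi_\mu(\bar\rho).\qedhere
\end{align*}
\end{proof}

We can now state the general result from which the theorems in the introduction follow.

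\begin{theorem}\label{thm:general}
For an $(S,\alpha)$-sparse instance with nonzero distances in $[1,\Delta]$, the algorithm above outputs a probability measure $\nu$ on $Y$ with
\[
\E[\cost(\nu)]\le(1+O(\delta))\,\OPT_Y.
\]
It makes $O(\alpha^2\delta^{-4p}\log(S+2))$ draws, and runs in time $\alpha^2\delta^{-4p}S^{1+o(1)}(\log(\alpha\Delta U/\delta))^{O(1)}$.
\end{theorem}
\begin{proof}
Condition on $\sigma$ and $r$. If $r>0$, then Lemma~\ref{lm:round}, Lemma~\ref{lm:mw} and~\eqref{eq:complete} give
\[
\E[\cost(\nu)\mid\sigma,r]\le(1+\delta)^{2p}\cost(\nu^\circ)+6\Lambda\theta M.
\]
If $r=0$, the same inequality holds because $\nu=\nu^\circ$. We have
\[
\Lambda\theta M=O\bigl(\delta^{1-p}\cdot\delta^{2p}\alpha^{-1}\cdot\alpha r^p\bigr)=O(\delta^{1+p}r^p).
\]
Taking expectations and applying Lemma~\ref{lm:radius} proves the bound on the cost.

The algorithm makes $1+J+T$ draws and solves $J+T+1$ flow problems, each with $O(S)$ arcs. All costs are multiples of $\delta$, and all demands are multiples of $1/(TUK)$. Since $1/U\le r^p\le2\Delta^p$, clearing denominators gives integers bounded by a polynomial in $S$, $\alpha$, $\Delta$, $U$ and $1/\delta$. Theorem~\ref{thm:flow} bounds the time for each flow problem, and the remaining work is $O(S)$ per draw.
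\end{proof}

To prove Theorem~\ref{thm:main}, construct $Y$ as in Lemma~\ref{lm:support}. Then apply Theorem~\ref{thm:general}, with fresh draws, to the rescaled instance of Lemma~\ref{lm:euclid}. Here $S=O(n\delta^{-d}L^3)$ and $\alpha=O(1)$, which gives the stated number of draws and running time. The expected cost is at most $(1+O(\delta))\OPT$. Choose $\delta=\Theta(\eps)$ small enough that the nonnegative random variable $\cost(\nu)-\OPT$ has expectation at most $\eps\,\OPT/10$. By Markov's inequality, the algorithm succeeds with probability at least $9/10$. Theorem~\ref{thm:metric} and Corollary~\ref{cor:highdim} follow in the same way from the constructions in Appendix~\ref{app:other}.

\begin{thebibliography}{99}

\bibitem{ACRY26}
P.~K. Agarwal, O.~Chubet, S.~Raghvendra, and K.~Yao.
A scalable constant-factor approximation algorithm for $W_p$ optimal transport.
In \emph{ICLR}, 2026.

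\bibitem{AFPVX17}
P.~K. Agarwal, K.~Fox, D.~Panigrahi, K.~R. Varadarajan, and A.~Xiao.
Faster algorithms for the geometric transportation problem.
In \emph{SoCG}, 2017.

\bibitem{ARSY25}
P.~K. Agarwal, S.~Raghvendra, P.~Shirzadian, and K.~Yao.
Efficient approximation algorithm for computing Wasserstein barycenter under Euclidean metric.
In \emph{SODA}, 2025.

\bibitem{AC11}
M.~Agueh and G.~Carlier.
Barycenters in the Wasserstein space.
\emph{SIAM J. Math. Anal.}, 43(2), 2011.

\bibitem{AB21}
J.~M. Altschuler and E.~Boix-Adser\`a.
Wasserstein barycenters can be computed in polynomial time in fixed dimension.
\emph{J. Mach. Learn. Res.}, 22, 2021.

\bibitem{AB22}
J.~M. Altschuler and E.~Boix-Adser\`a.
Wasserstein barycenters are NP-hard to compute.
\emph{SIAM J. Math. Data Sci.}, 4(1), 2022.

\bibitem{AHK12}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
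\emph{Theory of Computing}, 8(1), 2012.

\bibitem{Bor22}
S.~Borgwardt.
An LP-based, strongly-polynomial 2-approximation algorithm for sparse Wasserstein barycenters.
\emph{Operational Research}, 22, 2022.

\bibitem{BCK23}
J.~van~den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
In \emph{FOCS}, 2023.

\bibitem{CKL22}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
In \emph{FOCS}, 2022.

\bibitem{Coh00}
E.~Cohen.
Polylog-time and near-linear work approximation scheme for undirected shortest paths.
\emph{J. ACM}, 47(1), 2000.

\bibitem{CD14}
M.~Cuturi and A.~Doucet.
Fast computation of Wasserstein barycenters.
In \emph{ICML}, 2014.

\bibitem{Dvi22}
D.~Dvinskikh.
Stochastic approximation versus sample average approximation for Wasserstein barycenters.
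\emph{Optim. Methods Softw.}, 37(5), 2022.

\bibitem{DT21}
D.~Dvinskikh and D.~Tiapkin.
Improved complexity bounds in Wasserstein barycenter problem.
In \emph{AISTATS}, 2021.

\bibitem{HM04}
S.~Har-Peled and S.~Mazumdar.
On coresets for $k$-means and $k$-median clustering.
In \emph{STOC}, 2004.

\bibitem{IKI94}
M.~Inaba, N.~Katoh, and H.~Imai.
Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering.
In \emph{SoCG}, 1994.

\bibitem{KNP19}
A.~B. Khesin, A.~Nikolov, and D.~Paramonov.
Preconditioning for the geometric transportation problem.
In \emph{SoCG}, 2019. arXiv:1902.08384.

\bibitem{KTD19}
A.~Kroshnin, N.~Tupitsa, D.~Dvinskikh, P.~Dvurechensky, A.~Gasnikov, and C.~Uribe.
On the complexity of approximating Wasserstein barycenters.
In \emph{ICML}, 2019.

\bibitem{LHCCJ20}
T.~Lin, N.~Ho, X.~Chen, M.~Cuturi, and M.~I. Jordan.
Fixed-support Wasserstein barycenters: computational hardness and fast algorithm.
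In \emph{NeurIPS}, 2020.

\bibitem{Lin23}
J.~von Lindheim.
Simple approximative algorithms for free-support Wasserstein barycenters.
\emph{Comput. Optim. Appl.}, 85, 2023.

\bibitem{NJLS09}
A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro.
Robust stochastic approximation approach to stochastic programming.
\emph{SIAM J. Optim.}, 19(4), 2009.

\bibitem{PC19}
G.~Peyr\'e and M.~Cuturi.
Computational optimal transport.
\emph{Found. Trends Mach. Learn.}, 11(5--6), 2019.

\bibitem{RPDB11}
J.~Rabin, G.~Peyr\'e, J.~Delon, and M.~Bernot.
Wasserstein barycenter and its application to texture mixing.
In \emph{SSVM}, 2011.

\bibitem{She17}
J.~Sherman.
Generalized preconditioning and undirected minimum-cost flow.
In \emph{SODA}, 2017.

\bibitem{SGP15}
J.~Solomon, F.~de~Goes, G.~Peyr\'e, M.~Cuturi, A.~Butscher, A.~Nguyen, T.~Du, and L.~Guibas.
Convolutional Wasserstein distances: efficient optimal transportation on geometric domains.
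\emph{ACM Trans. Graph.}, 34(4), 2015.

\bibitem{SLD18}
S.~Srivastava, C.~Li, and D.~B. Dunson.
Scalable Bayes via barycenter in Wasserstein space.
\emph{J. Mach. Learn. Res.}, 19, 2018.

\bibitem{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\bibitem{WSB13}
W.~Wang, D.~Slep\v{c}ev, S.~Basu, J.~A. Ozolek, and G.~K. Rohde.
A linear optimal transportation framework for quantifying and visualizing variations in sets of images.
\emph{Int. J. Comput. Vis.}, 101(2), 2013.

\end{thebibliography}

\appendix

\section{Proofs of Theorem~\ref{thm:metric} and Corollary~\ref{cor:highdim}}\label{app:other}

\begin{proof}[Proof of Theorem~\ref{thm:metric}(b)]
For the network, join every source $x$ to every sink $y$ by an arc of cost $\dist(x,y)^p$. For the cover, take a cluster $(\{z\},\{y\},\lceil\dist(z,y)^p\rceil)$ for each pair $z\ne y$. The instance is $(O(nN),2)$-sparse. Apply Theorem~\ref{thm:general} and Markov's inequality.
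\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}(a)]
Let $V$ be the vertex set. We use two known constructions, and run each of them once.
\begin{itemize}
\item \emph{Hopsets}~\cite{Coh00}. For fixed $\delta,\gamma>0$, in time $O(m|V|^{\gamma/2})$ one can add $O(|V|^{1+\gamma/2})$ weighted edges that shorten no distance and have the following property with high probability. Any two vertices are joined by a path of at most $\beta=(\log|V|)^{O(1)}$ edges, whose length is at most $1+\delta/3$ times their distance.
\item \emph{Distance labels}~\cite{TZ05}, with $\lceil\log_2|V|\rceil$ levels. In expected time $m(\log|V|)^{O(1)}$ one can compute sets $X(v)\subseteq V$ of total size $|V|(\log|V|)^{O(1)}$, together with the distances from each $v$ to the members of $X(v)$. Any two vertices $z,y$ have a common member $c\in X(z)\cap X(y)$ with $\dist(z,c)+\dist(c,y)=O(\log|V|)\cdot\dist(z,y)$.
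\end{itemize}
With probability at least $9/10$, both succeed within a constant multiple of these time bounds. We condition on this event, and enforce the claimed running time by a cutoff. Below, $s$ ranges over the powers of two from $1$ to $2|V|\Delta$.

The cover has a cluster for each vertex $c$ and each $s$. Its sets $A_C$ and $B_C$ are the intersections of $\{v:c\in X(v),\ \dist(v,c)\le s\}$ with $Z$ and with $Y$, and its weight is $\lceil(2s)^p\rceil$. For $z\ne y$, take the common member $c$ above and the least $s\ge\max(\dist(z,c),\dist(y,c))$. This shows that $\alpha=O(\log^p|V|)$.

The network has one part for each $s$, which keeps track of the length traveled in units of $a=\delta s/(3\beta)$. This part has nodes $(v,j)$ for $v\in V$ and integers $0\le j\le2s/a+\beta$. An original or added edge $vv'$ of length $\ell$ gives arcs of cost zero from $(v,j)$ to $(v',j+\lceil\ell/a\rceil)$, and likewise with $v$ and $v'$ exchanged, whenever both nodes exist. Each source $x$ has an arc of cost zero to $(x,0)$. For $y\in Y$, the node $(y,j)$ has an arc to the sink $y$, of cost $0$ if $j=0$ and $\max(1,ja)^p$ otherwise.

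The graph is acyclic. A path from $x$ to $(y,j)$ corresponds to a walk of length at most $ja$, so every path from $x$ to the sink $y$ costs at least $\dist(x,y)^p$. If $x=y$, there is a path of cost zero. Otherwise choose $s$ with $s/2<\dist(x,y)\le s$. The path provided by the hopset fits in the part for $s$, and its rounded length is at most
\[
(1+\delta/3)\dist(x,y)+\beta a\le(1+\delta)\dist(x,y).
\]
The instance is therefore $(S,\alpha)$-sparse with $S=m^{1+\gamma/2}(L\log(2m))^{O(1)}$, and its distances are at most $|V|\Delta$. Theorem~\ref{thm:general} and Markov's inequality give success probability at least $(9/10)^2>3/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:highdim}]
Draw $t$ measures. Let $Y$ be the set of all averages of $t$ points, one from the support of each, so that $|Y|\le n^t$. We claim that $\E[\OPT_Y]\le(1+1/t)\OPT$.

Fix a probability measure $\nu^*$ of finite cost, and an optimal coupling of it with each input measure. Sample $y\sim\nu^*$. Given $y$, sample points $x_1,\ldots,x_t$ independently from the couplings of the $t$ drawn measures. Sample $x$ in the same way from one further independent draw. Let $\bar x$ be the average of $x_1,\ldots,x_t$. Given the $t$ drawn measures, the law of $\bar x$ is supported on $Y$, and $(x,\bar x)$ couples it with the further draw. Hence $\E[\OPT_Y]\le\E\|x-\bar x\|_2^2$. Given only $y$, the points $x,x_1,\ldots,x_t$ are independent and identically distributed. Therefore
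\[
\E\|x-\bar x\|_2^2=\Bigl(1+\frac1t\Bigr)\E\bigl\|x-\E[x\mid y]\bigr\|_2^2\le\Bigl(1+\frac1t\Bigr)\E\|x-y\|_2^2=\Bigl(1+\frac1t\Bigr)\cost(\nu^*),
\]
which proves the claim.

After multiplying the coordinates by $t$, nonzero distances lie in $[1,t\sqrt d\,\Delta]$, and each takes $O(d)$ time to evaluate. Apply Theorem~\ref{thm:general} with the network and cover from the proof of Theorem~\ref{thm:metric}(b), which have size $O(n^{t+1})$.
\end{proof}

\section{Computing Optimal Potentials}\label{app:potential}

An uncapacitated problem with nonnegative costs has an optimal flow without cycles. So we may give every arc capacity equal to the total supply and apply Theorem~\ref{thm:flow}. Given an optimal flow, form the residual graph. It contains every original arc and, for each arc with positive flow, the reverse arc with the negated cost. By optimality it has no negative cycle. Add a root with an arc of cost zero to every node, and let $\phi$ be the distances from the root. Then $\phi$ is a potential, and its inequality is tight on every arc with positive flow. Hence $\phi$ is optimal.

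To compute $\phi$, solve a second minimum cost flow problem in the residual graph. It sends one unit from the root to each other node, with all capacities equal to the number of nodes. A shortest path tree gives a solution that uses only arcs that are tight for $\phi$, so every optimal solution uses only tight arcs. Every node is reachable from the root along arcs used by the solution. A graph search along these arcs recovers $\phi$.

\end{document}
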